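\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm,fullpage,hyperref}
\DeclareMathOperator*{\Res}{Res}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\disc}{disc}
\DeclareMathOperator{\Ai}{Ai}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\ud}{\,\mathrm d}
\newcommand{\Boh}{\mathcal O}
\newcommand{\K}{\mathcal K}
\newcommand{\LL}{\mathcal L}
\newcommand{\FF}{\mathcal F}
\newcommand{\GG}{\mathcal G}
\newcommand{\ee}{\mathbf e}
\newcommand{\cc}{\mathsf c}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{rhp}[theorem]{RH problem}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}
\title{Large gaps in the hard edge Pearcey process:\\ the constant term and the full thinning transition}
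\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $\K_s$ be the hard edge Pearcey operator on $(0,s)$. We find the large-$s$ asymptotics of $\det(I-\gamma\K_s)$ with relative error $\Boh(s^{-2/3})$, uniformly for $0\le\gamma\le1$. For $\gamma=1$ we evaluate the constant term left open by Yao and Zhang, and we correct their logarithmic term. It follows that the undetermined constant in the large gap asymptotics of the ordinary Pearcey process is $2\zeta'(-1)+\frac{11}{36}\ln2-\frac16\ln3$. Between the thinned and unthinned regimes we give a theta function formula with an explicit constant term. All of these results come from a quantization rule for the eigenvalues of $\K_s$, which also gives precise lower deviations of the counting function.
\end{abstract}

\tableofcontents

\section{Introduction}

The local statistics of large Hermitian random matrices are described by a short list of determinantal point processes. For each of them one would like to know how unlikely a long empty interval is. If $\K$ is the correlation operator restricted to the interval, then $\det(I-\gamma\K)$ is the probability that the interval is empty after each particle has been kept independently with probability $\gamma$. The decay is much faster for $\gamma=1$ than for fixed $\gamma<1$. There are therefore three asymptotic problems: the thinned case, the unthinned case, and the transition between them.

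For the sine, Airy and Bessel kernels, the constant terms in the unthinned case were established in \cite{Ehr06,Kra}, \cite{BBD,DIK} and \cite{DKV,Ehr10}. For the sine kernel, Dyson \cite{Dyson} predicted that a theta function governs the transition, and Bothner, Deift, Its and Krasovsky \cite{BDIK} proved it. The determinants of these kernels are closely tied to the asymptotics of individual eigenvalues; see \cite{BTW,dCM,Slepian} for early work and \cite{Az,Bot} for later developments.

This paper concerns the hard edge Pearcey kernel
\begin{equation}\label{kernel}
K_\alpha(x,y;\rho)=\frac1{(2\pi i)^2}\int_{\gamma_1}\int_{\gamma_2}
\frac{e^{xz+\rho/z+1/(2z^2)}}{e^{yt+\rho/t+1/(2t^2)}}\Big(\frac zt\Big)^\alpha\frac{\ud t\ud z}{t-z},\qquad x,y>0,
\end{equation}
with $\alpha>-1$ and $\rho\in\R$. Here $\gamma_1$ is a clockwise circle in the left half-plane, tangent to the imaginary axis at $0$. The loop $\gamma_2$ comes from $+\infty$ and encircles $\gamma_1$ counterclockwise. The powers are cut along the positive axis. The kernel was found for chiral ensembles with a source by Desrosiers and Forrester \cite{DF}, and for non-intersecting squared Bessel paths by Kuijlaars, Mart\'inez-Finkelshtein and Wielonsky \cite{KMW}. Delvaux and Vet\H o \cite{DV} identified the two forms.

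Let $\K_s$ be the operator with this kernel on $(0,s)$, and put
\[
F(s;\gamma,\rho)=\ln\det(I-\gamma\K_s).
\]
Dai, Xu and Zhang \cite[Theorem 2.2]{DXZ} proved that, for $\gamma$ in compact subsets of $[0,1)$,
\begin{equation}\label{DXZformula}
F=-v\Big(\frac{3\sqrt3}{4\pi}s^{2/3}-\frac{\sqrt3\rho}{2\pi}s^{1/3}-\frac\alpha3\Big)
+\frac{v^2}{4\pi^2}\ln(9s^{2/3})+2\ln\Big|G\Big(1+\frac{iv}{2\pi}\Big)\Big|+\Boh(s^{-1/3}),
\end{equation}
where $v=-\ln(1-\gamma)$ and $G$ is the Barnes function. Yao and Zhang \cite{YZ} then treated $\gamma=1$, up to an undetermined constant. The ordinary Pearcey process is in the same position. Its thinned case is known with the constant \cite{CM,DXZdef}, while the constant of the unthinned case is posed as a problem in \cite{DXZPe}. These papers use $3\times3$ Riemann--Hilbert (RH) problems, and they do not cover the transition.

We determine both constants and describe the whole transition for the hard edge kernel. The statements are collected in the next section.

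\section{Main results}

All estimates are uniform for $(\alpha,\rho)$ in compact subsets of $(-1,\infty)\times\R$. We begin with the unthinned case.

\begin{theorem}\label{thm:const}
As $s\to+\infty$,
\begin{align}
F(s;1,\rho)={}&-\frac9{2^{14/3}}s^{4/3}+\frac\rho2s+\frac{3\alpha-\rho^2}{2^{7/3}}s^{2/3}-\frac{\alpha\rho}{2^{2/3}}s^{1/3}-\frac1{18}\ln s\notag\\
&+\frac{\rho^4}{108}+\frac{\alpha\rho^2}6+\zeta'(-1)+\Big(\frac7{36}-\frac{\alpha^2}2\Big)\ln2-\frac1{12}\ln3+\Boh(s^{-1/3}),\label{const}
\end{align}
where $\zeta$ is the Riemann zeta function.
\end{theorem}

\begin{remark}
The powers of $s$ and the terms containing $\rho$ agree with \cite[Theorem 1.1]{YZ}. In the arXiv version of that paper the coefficient of $\ln s$ is $-(12\alpha^2+1)/72$, which equals ours only for $\alpha=\pm\frac12$. The following independent check is not used in the proofs.

Let $\alpha>0$, and let $P_j(x)$ and $Q_j(y)$ be the single integrals, normalized by $2\pi i$, formed from the exponentials in \eqref{kernel} with the powers $z^j$ and $t^{-j}$. Then
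\begin{gather*}
K_{\alpha+1}-K_\alpha=-P_\alpha Q_{\alpha+1},\qquad K_{\alpha-1}-K_\alpha=P_{\alpha-1}Q_\alpha,\\
\partial_\rho K_\alpha=P_{\alpha-1}Q_{\alpha+1},\qquad(\partial_x+\partial_y)K_\alpha=-P_\alpha Q_\alpha.
\end{gather*}
For $D_\alpha=\det(I-\K_s)$, these rank one identities give the Toda equation
\[
D_{\alpha+1}D_{\alpha-1}/D_\alpha^2=1-\partial_s\partial_\rho\ln D_\alpha.
\]
Because of the term $\rho s/2$, the mean of the right side over $[s,2s]\times[0,1]$ tends to $\frac12$. This excludes a term $\alpha^2\ln s$, and it agrees with the term $-\frac12\alpha^2\ln2$ in \eqref{const}.
\end{remark}

The transition is described by an elliptic curve. Set
\begin{equation}\label{theta}
\theta(u)=\frac{u^2}2-\rho u-\frac su-\alpha\ln u,\qquad T(u)=(u\theta'(u))^2.
\end{equation}
For $p>0$, define a monic quartic polynomial $R$, a function $y$ and a number $\Delta$ by
\begin{gather}
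(u+p)^2R(u)=u^2\big[T(u)-T(-p)-T'(-p)(u+p)\big],\label{R}\\
y(u)=\frac{(u+p)\sqrt{R(u)}}{u^2},\qquad\Delta=\frac{p^6\,T''(-p)\disc R}{2^9s^4},\label{y}
\end{gather}
where $\disc$ is the discriminant. For large $s$, let $p_0\sim s^{1/3}$ satisfy $\theta'(-p_0)=0$, and let $p_c\sim2^{-1/6}s^{1/3}$ be the value of $p$ at which $R$ has a positive double root. For $p_c<p\le2s^{1/3}$ the roots of $R$ are $a,b,\bar a,\bar b$, with $a,b$ in the upper half-plane. We take $\sqrt R>0$ on $\R$ and introduce the periods
\begin{equation}\label{periods}
v=\frac12\int_\R(\theta'-y)\ud u,\qquad n=\frac1\pi\Im\int_1^by\ud u,
\end{equation}
where the second path lies in the upper half-plane.

We shall see that $v$ decreases and $n$ increases with $p$, that $v=0$ at $p_0$, and that $n=0$ at $p_c$. Any of $p,v,n$ can thus serve as the independent variable, and we write $n(v)$ and $v(n)$. The value of $v$ at $p_c$ is
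\[
v_c=3^{3/2}2^{-4/3}s^{2/3}+\Boh(s^{1/3}).
\]
With $\mu=v/(2\pi)$, the corrected periods are
\begin{align}
\tilde n(v)&=\frac1\pi\arg\Gamma(\tfrac12+i\mu)+A(v),&
A(v)&=n(v)-\frac{\mu\ln|\mu|-\mu}\pi+\frac1{24}\frac{\mathrm d}{\mathrm dv}\ln\frac\Delta{\mu^2},\label{ntilde}\\
\tilde v(n)&=\ln\frac{\Gamma(n+\frac12)}{\sqrt{2\pi}}+B(n),&
B(n)&=v(n)-(n\ln n-n)-\frac1{24}\frac{\mathrm d}{\mathrm dn}\ln\frac\Delta n.\label{vtilde}
\end{align}
The argument is continuous in $\mu$ and vanishes at $\mu=0$. For integers $k\ge0$ with $k+\frac12\le n(v_c/2)$, put $v_k=\tilde v(k+\frac12)$. For larger $k$, let $v_k$ be the unique solution of
\[
\tilde n(v_k)=k+\tfrac12,\qquad-s^{1/3}\le v_k\le\tfrac34v_c.
\]
Let $k_*=\Boh(s^{2/3})$ be the last index for which this solution exists.

By the eigenvalues of $\K_s$ we mean the reciprocals of the zeros of $\gamma\mapsto\det(I-\gamma\K_s)$, counted with multiplicity.

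\begin{theorem}\label{thm:uniform}
For large $s$, the operator $\K_s$ has eigenvalues $\lambda_0>\dots>\lambda_{k_*}$ such that
\begin{equation}\label{quant}
\ln\frac{\lambda_k}{1-\lambda_k}=v_k+\Boh(s^{-4/3}),
\end{equation}
uniformly in $k$. All the other eigenvalues are positive, and their sum is $\Boh(s^{-2/3})$. Consequently,
\begin{equation}\label{uniform}
F(s;\gamma,\rho)=\sum_{k=0}^{k_*}\ln\frac{1+(1-\gamma)e^{v_k}}{1+e^{v_k}}+\Boh(s^{-2/3}),\qquad\text{uniformly for }0\le\gamma\le1.
\end{equation}
\end{theorem}

Below the threshold $v_c$ the sum has a closed form. Put
\begin{gather*}
d=-\frac1{n'(v)},\qquad\tau=\frac{2\pi i}d,\qquad q=e^{\pi i\tau},\\
\vartheta(z;\tau)=\sum_{j\in\mathbb Z}q^{j^2}e^{2\pi ijz},\qquad\eta(\tau)=q^{1/12}\prod_{j\ge1}(1-q^{2j}),\\
\GG(z)=\ln G(1+z)-\Big(\frac{z^2}2-\frac1{12}\Big)\ln z+\frac34z^2-\frac z2\ln2\pi.
\end{gather*}
Recall that $\GG(z)=\zeta'(-1)+\Boh(z^{-2})$ as $z\to\infty$ with $\Re z\ge0$ \cite[\S5.17]{DLMF}.

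\begin{theorem}\label{thm:theta}
Let $\delta>0$ and $\gamma=1-e^{-v}$. As $s\to+\infty$, uniformly for $0<v\le(1-\delta)v_c$,
\begin{equation}\label{thetaformula}
F(s;\gamma,\rho)=-\int_0^vn(x)\ud x+\ln\frac{\vartheta(n(v);\tau)}{\eta(\tau)}-\frac1{24}\ln\Delta+2\Re\GG\Big(\frac{iv}{2\pi}\Big)+\Boh(s^{-2/3}).
\end{equation}
\end{theorem}

For bounded $v$ this reduces to \eqref{DXZformula}. The combination $\Delta^{-1/24}/\eta$ has the shape familiar from the genus one free energy of two-cut matrix models \cite{Ake}.

We give two applications. The first concerns the number $\mathcal N(s)$ of particles in $(0,s)$.

\begin{corollary}\label{cor:count}
Let $\delta>0$. Uniformly for integers $1\le k\le(1-\delta)n(0)$, with $v,\tau,\Delta$ evaluated at $n=k$,
\[
\ln\mathbb P(\mathcal N(s)=k)=kv-\int_0^vn(x)\ud x-\ln\eta(-1/\tau)-\frac1{24}\ln\Delta+\GG(k)+\zeta'(-1)+\Boh(s^{-1/3}).
\]
\end{corollary}

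The second answers the question raised in \cite{DXZPe}.

\begin{corollary}
Let $\K^{\rm Pe}_{s,\rho}$ be the Pearcey operator on $(-s,s)$, normalized as in \cite{DXZPe}. As $s\to+\infty$,
\begin{align*}
\ln\det(I-\K^{\rm Pe}_{s,\rho})={}&-\frac{9s^{8/3}}{2^{17/3}}+\frac{\rho s^2}4-\frac{\rho^2s^{4/3}}{2^{10/3}}-\frac29\ln s+\frac{\rho^4}{216}\\
&+2\zeta'(-1)+\frac{11}{36}\ln2-\frac16\ln3+\Boh(s^{-2/3}).
\end{align*}
\end{corollary}

\begin{proof}
The Pearcey kernel is invariant under $(x,y)\mapsto(-x,-y)$, so its determinant is the product of the determinants of its even and odd parts. By \cite{DV} and \cite[Proposition 1.2]{LW}, these parts are the kernels \eqref{kernel} with $\alpha=\mp\frac12$ and parameter $\rho/\sqrt2$, in the variable $2^{-3/2}x^2$, up to conjugation and transposition. Hence
\begin{equation}\label{factor}
\ln\det(I-\gamma\K^{\rm Pe}_{s,\rho})=\sum_{\alpha=\pm1/2}F(2^{-3/2}s^2;\gamma,\rho/\sqrt2).
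\end{equation}
Now apply \eqref{const}. The coefficient of $\ln2$ is $2(\frac1{12}+\frac7{36}-\frac18)=\frac{11}{36}$.
\end{proof}

Through \eqref{factor}, Theorems \ref{thm:uniform} and \ref{thm:theta} also give the full transition for the Pearcey process.

The proofs are organized as follows. In Section \ref{sec:RH} we relate the eigenvalues to a homogeneous $2\times2$ RH problem. Section \ref{sec:curve} treats the elliptic curve. In Section \ref{sec:asy} we construct the eigenvalues by the Deift--Zhou method \cite{DZ}. Working at an eigenvalue has the advantage that the global parametrix contains no theta functions. In Section \ref{sec:proofs} we use the trace to show that the remaining eigenvalues are negligible, and then carry out the summations. Throughout, $N=s^{2/3}$, the number $\delta>0$ is arbitrary and fixed, and $c,C$ denote positive constants.

\section{An RH formulation}\label{sec:RH}

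The first step is a transfer to contours in the spirit of Bertola and Cafasso \cite{BC}. Girotti \cite{Gir} used such a transfer for the present kernel.

Let $\Gamma_2$ be a simple counterclockwise loop in $\C\setminus(-\infty,0)$ which leaves the origin along $\arg w=-3\pi/4$ and returns along $\arg w=3\pi/4$. Let $\Gamma_1$ run from $-i\infty$ to $i\infty$, with vertical ends, to the right of $\Gamma_2$. Write $\theta_x$ for \eqref{theta} with $s$ replaced by $x$, and use the principal logarithm. Substituting $z=-1/u$ and $t=-1/w$ in \eqref{kernel} gives
\begin{equation}\label{kernel2}
K_\alpha(x,y;\rho)=\frac1{(2\pi i)^2}\int_{\Gamma_1}\int_{\Gamma_2}\frac{e^{\theta_x(u)-\theta_y(w)}}{uw(u-w)}\ud w\ud u.
\end{equation}
Let $\mathcal C:L^2(\Gamma_2)\to L^2(\Gamma_1)$ be the Hilbert--Schmidt operator with kernel
\[
\frac{e^{(\theta(u)-\theta(w))/2}}{2\pi i(u-w)},
\]
and let $\mathcal C^t$ be its transpose.

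\begin{proposition}\label{prop:contour}
We have $\det(I-\gamma\K_s)=\det(I-\gamma\mathcal C\mathcal C^t)$. In particular, this determinant equals $\prod(1-\gamma\lambda)$ over the eigenvalues, and
\begin{equation}\label{trace}
\sum\lambda=\tr\K_s=\frac1{(2\pi i)^2}\int_{\Gamma_1}\int_{\Gamma_2}\frac{e^{\theta(u)-\theta(w)}}{(u-w)^2}\ud w\ud u.
\end{equation}
\end{proposition}

\begin{proof}
Insert \eqref{kernel2} into the cyclic integral for $\tr\K_s^j$. It converges absolutely because $\alpha>-1$. Each real variable is integrated by
\[
\int_0^s\frac{e^{x/w-x/u}}{uw}\ud x=\frac{e^{s/w-s/u}-1}{u-w}.
\]
The term $-1$ leaves a function of $w$ which is analytic inside $\Gamma_2$ and is $\Boh(|w|^\alpha)$ at $0$, so it contributes nothing. Thus $\tr\K_s^j=\tr(\mathcal C\mathcal C^t)^j$ for all $j\ge1$, and the determinants agree. The other claims hold because $\mathcal C\mathcal C^t$ is trace class.
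\end{proof}

\begin{rhp}\label{rhp:M}
Find a row vector $M=(M_1,M_2)$ with the following properties.
\begin{enumerate}
\item[\rm(1)] $M$ is analytic and bounded in $\C\setminus(\Gamma_1\cup\Gamma_2)$.
\item[\rm(2)] With $+$ denoting the left side of a contour,
\[
M_+=M_-\begin{pmatrix}1&e^\theta\\0&1\end{pmatrix}\text{ on }\Gamma_1,\qquad
M_+=M_-\begin{pmatrix}1&0\\-\gamma e^{-\theta}&1\end{pmatrix}\text{ on }\Gamma_2.
\]
\item[\rm(3)] $M(u)=\Boh(u^{-1})$ as $u\to\infty$.
\end{enumerate}
\end{rhp}

\begin{proposition}\label{prop:eigen}
If RH problem \ref{rhp:M} has a nonzero solution, then $1/\gamma$ is an eigenvalue of $\K_s$.
\end{proposition}

\begin{proof}
Put $f=e^{\theta/2}M_1$ on $\Gamma_1$. Cauchy's formula gives $e^{-\theta/2}M_2=\mathcal C^tf$ on $\Gamma_2$, and then $f=\gamma\mathcal C\mathcal C^tf$. It also shows that $f=0$ would force $M=0$.
\end{proof}

The operator $\K_s$ is not self-adjoint, so the next fact needs a proof. We give it in Appendix \ref{app:real}.

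\begin{proposition}\label{prop:real}
All eigenvalues of $\K_s$ lie in $(0,1]$.
\end{proposition}

\section{The spectral curve and differential identities}\label{sec:curve}

\subsection{Periods and contours}

The scaling $(u,p,\rho,\alpha,s)\mapsto(tu,tp,t\rho,t^2\alpha,t^3s)$ multiplies $y\ud u$, $v$ and $n$ by $t^2$. With $t=s^{-1/3}$, it turns large $s$ into a small perturbation of the \emph{reference case} $s=1$, $\rho=\alpha=0$. In that case, with $m=p^{-6}$,
\begin{equation}\label{ref}
\begin{gathered}
R(pw)=p^4(w^4-2w^3+3w^2-2mw+m),\\
T''(-p)=6p^2(m+2),\qquad\disc R=432p^{12}m(m-1)^2(2-m).
\end{gathered}
\end{equation}
The quartic in $w$ is affine in $m$. For $m=0,1,2$ it equals $w^2(w^2-2w+3)$, $(w^2-w+1)^2$ and $(w-1)^2(w^2+2)$, respectively. Hence $R>0$ on $\R$ for $0<m<2$, and $p_0,p_c$ correspond to $m=1,2$. This picture persists under small perturbations, because $p_0$ is a simple zero of $\theta'(-p)$ and $p_c$ is a simple zero of $\disc R$. At $p_0$ we have $y=\theta'$ and $a=b$. At $p_c$ one root, which we call $a$, is real.

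Cut $y$ along an arc $\LL_+$ from $a$ to $b$ in the upper half-plane and along its mirror image $\LL_-$. By \eqref{R}, the function $y-\theta'$ is analytic off the cuts, including at $0$, and it is $\Boh(u^{-2})$ at infinity. Therefore
\begin{equation}\label{loop}
\oint_{\LL_+}y\ud u=-2v.
\end{equation}
All loop integrals are counterclockwise. Since $v$ is real, $n$ depends neither on the path in \eqref{periods} nor on the choice between $a$ and $b$.

Join $\bar a$ to $a$ by a symmetric arc $\LL_0$ crossing the positive axis. Orient $\LL=\LL_-\cup\LL_0\cup\LL_+$ upwards, and define off $\LL$
\[
g(u)=\int_\infty^u(y-\theta')\ud u,\qquad h=\theta+g.
\]
Then $h(\bar u)=\overline{h(u)}$, and
\begin{equation}\label{hjump}
h_--h_+=2v\ \text{ on }\LL_0,\qquad h_++h_-=2h(b)\ \text{ on }\LL_+,\qquad\Im h(b)=\pi n.
\end{equation}

Differentiating \eqref{R} and using the standard reduction of elliptic integrals, we get
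\begin{equation}\label{dp}
\partial_py=\frac{T''(-p)}{2\sqrt R},\qquad
\partial_pv=-\frac{T''(-p)\,\mathbf K(\mathsf k)}{|a-\bar b|},\qquad
\partial_pn=\frac{T''(-p)\,\mathbf K(\mathsf k')}{2\pi|a-\bar b|}.
\end{equation}
Here $\mathbf K$ is the complete elliptic integral of the first kind, $\mathsf k=|a-b|/|a-\bar b|$, and $\mathsf k'^2=1-\mathsf k^2$. This proves the monotonicity of $v$ and $n$. We also record
\begin{equation}\label{nome}
q=e^{-\pi\mathbf K(\mathsf k')/\mathbf K(\mathsf k)},\qquad e^{-d/2}=e^{-\pi\mathbf K(\mathsf k)/\mathbf K(\mathsf k')},\qquad
\disc R=(\mathsf k\mathsf k')^4|a-\bar b|^{12}.
\end{equation}
In particular $q\sim\mathsf k^2/16$ as $\mathsf k\to0$, and $e^{-d/2}\sim\mathsf k'^2/16$ as $\mathsf k'\to0$.

\begin{lemma}\label{lem:contours}
Consider the reference case, and put $H=\Re(h-h(b))$. The labels $a,b$ and the arc $\LL$ can be chosen so that $\Im h$ is constant on $\LL_+$ and the following holds.
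\begin{enumerate}
\item[\rm(i)] For $1\le m\le2$ there are arcs $\Sigma_1$ from $b$ to $i\infty$ and $\Sigma_2$ from $b$ to $0$, ending like $\Gamma_1$ and $\Gamma_2$, with $H<0$ on $\Sigma_1$ and $H>0$ on $\Sigma_2$.
\item[\rm(ii)] For $1\le m<2$ there are arcs $\Sigma_0$ and $\Sigma_3$ from $a$ to the positive axis, on the right and on the left of $\LL$, with $H>v$ on $\Sigma_0$ and $H<-v$ on $\Sigma_3$.
\item[\rm(iii)] For $m=2$ we have $0<H_-<v$ on $\LL_+$.
\end{enumerate}
The points $a,b$ are excepted in these inequalities. The arcs lie in the upper half-plane, do not cross, and begin along the level set $\Im h=\pi n$.
\end{lemma}

\begin{proof}
Let $m<2$. Continuation around $a$ or $b$ only changes the sign of $\Im h-\pi n$. So $|\Im h-\pi n|$ is single-valued and subharmonic in the upper half-plane, and it equals $\pi n>0$ on $\R\setminus\{0\}$. By the maximum principle its zero set has no cycle. The vertices of this set are $a$ and $b$, of degree three, or a single vertex of degree four if $m=1$.

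Since $h$ behaves like $u^2/2$ at infinity and like $-1/u$ at $0$, the zero set has exactly four ends. In counterclockwise order they are $+\infty$, $i\infty$, $0^-$, $0^+$. Along them $\Re h$ tends to $+\infty,-\infty,+\infty,-\infty$. A forest with these vertices and four ends is a tree. Take its inner edge, which is a point if $m=1$, as $\LL_+$.

The function $\Re h$ is strictly monotone along the boundary of each face of the tree. Suppose that $m>1$ and that $\LL_+$ separates the faces $(i\infty,0^-)$ and $(0^+,+\infty)$. Then $\Re h$ increases along both sides of $\LL_+$ as we go around it counterclockwise. This contradicts \eqref{loop}, because $v>0$. Hence one vertex, $b$, is joined to $i\infty$ and $0^-$, and the other, $a$, is joined to $0^+$ and $+\infty$.

The two arcs from $b$, with their far ends straightened, give (i). The face $(0^+,+\infty)$ contains no critical point of $h$, so its curves $\Re h=\text{const}$ lead from the tree down to the positive axis. The one starting at $a$ is the upper half of $\LL_0$. To obtain (ii), follow each outer arc from $a$ for a while and then descend along such a curve.

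For $m=2$ we have $a=p$, $b=i\sqrt2p$ and
\[
h-h(b)=\frac{(u^2+2p^2)^{3/2}}{2u},\qquad v=v_c=\frac{3\sqrt3}2p^2.
\]
The rational function $(h-h(b))^2$ has critical values $0,v_c^2,\infty$, and it is at least $v_c^2$ on $\R$. It takes the value $v_c^2$ at $\pm p$ and, simply, at $\pm2\sqrt2ip$. The three preimages of $[0,v_c^2]$ starting at $b$ therefore end at $2\sqrt2ip$, $p$ and $-p$. The first continues along the imaginary axis as $\Sigma_1$. The second is $\LL_+$. On the third and on $[-p,0)$ we have $H>0$, and a small deformation of their union gives $\Sigma_2$.
\end{proof}

\subsection{A normal form near two branch points}

We use the classical Liouville transformation for two turning points. Let
\begin{equation}\label{phi}
S=\sqrt{z^2-4\nu}\sim z,\qquad\phi(z)=\frac{zS}2-2\nu\ln\frac{z+S}2+\nu,
\end{equation}
so that $\phi'=S$ and $\phi=z^2/2-2\nu\ln z+\Boh(z^{-2})$.

\begin{lemma}\label{lem:normal}
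Fix a reference value $m\in[1,2]$. Let $J=\LL_+$ if $m<2$, and let $J=\{a\}$ if $m=2$. There is a neighbourhood $U$ of $J$ such that, for all nearby parameters, $y^2\ud u^2=(z^2-4\nu)\ud z^2$ for some number $\nu$ and some conformal map $z$ on $\overline U$. Both depend analytically on the parameters.
\end{lemma}

\begin{proof}
At the reference point, if $J$ is a point, take $\nu=0$ and $z^2/2=\int_a^uy$. If $J$ is an arc, take $\nu=v/(2\pi i)$ and define $z$ by $\int_a^uy=\int_{2\sqrt\nu}^zS$. The two sides are real and monotone along $J$ and along $[2\sqrt\nu,-2\sqrt\nu]$, with equal total variation. They have the same $3/2$-power behaviour at the endpoints. So $z$ is locally conformal and injective on $J$, and hence conformal near $J$.

For nearby parameters, work in this coordinate on a closed ellipse around $z(J)$. Consider the map $(f,\nu)\mapsto(f^2-4\nu)f'^2$, where $f$ is holomorphic and $C^1$ up to the boundary, and the target consists of holomorphic functions continuous up to the boundary. Its derivative at $f=z$ is
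\[
(\dot f,\dot\nu)\mapsto2S(S\dot f)'-4\dot\nu.
\]
This operator is Fredholm of index $-2+1+1=0$, the three terms coming from multiplication by $S^2$, differentiation, and $\dot\nu$. It is injective. Indeed, integrating $(S\dot f)'=2\dot\nu/S$ around the ellipse gives $\dot\nu=0$, and then $S\dot f$ is a constant, which must vanish. The implicit function theorem now applies.
\end{proof}

We normalize $z$ so that $y\ud u=S\ud z$ on the right of $\LL$, and there we write $h=\phi(z)+\kappa$ with a constant $\kappa$.

For $m<2$ we call the neighbourhood $U_+$, and we call its mirror image $U_-$. We choose the sign of $z$ so that, at the reference point, $\Sigma_j$ is mapped into the level curve of $\Im\phi$ going to $i^j\infty$. We use \eqref{loop} and $\oint S\ud z=-4\pi i\nu$, and we evaluate $h-\phi$ at a branch point. This gives
\begin{equation}\label{kappaI}
\nu=-i\mu,\qquad\Im\kappa=\pi n-(\mu\ln|\mu|-\mu)\qquad\text{in }U_+.
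\end{equation}
For $m=2$ we call the neighbourhood $U_0$, and we take $z$ real and increasing on the real axis. In the same way, using $h_-(a)=h(b)+v$,
\begin{equation}\label{kappaII}
\nu=-n,\qquad\kappa=\Re h(b)+v-(n\ln n-n)\qquad\text{in }U_0.
\end{equation}

We now return to large $s$.

\begin{lemma}\label{lem:AB}
For $-2\sqrt N\le v\le(1-\delta)v_c$ and for $0\le n\le(1-\delta)n(0)$, respectively,
\begin{equation}\label{ABform}
\begin{aligned}
A(v)&=NA_0(v/N)-\frac{v\ln N}{2\pi^2}+N^{-1}A_1(v/N),\\
B(n)&=NB_0(n/N)-n\ln N+N^{-1}B_1(n/N).
\end{aligned}
\end{equation}
The functions $A_i,B_i$ are analytic and uniformly bounded in fixed complex neighbourhoods of the rescaled intervals. In the same ranges,
\begin{equation}\label{ABprime}
\begin{aligned}
2\pi^2A'&=\ln(q/|\mu|)+\Boh(N^{-2}),&q&\asymp|\mu|/N,&q&\le1-c,\\
B'&=-d-\ln n+\Boh(N^{-2}),&e^{-d}&\asymp n/N,&d&\ge c,
\end{aligned}
\end{equation}
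and $-C\ln N\le\tilde n'\le-c$. Finally,
\begin{equation}\label{limits}
\lim_{v\to0}\frac{\Delta q^2}{\mu^4}=1,\qquad
\Delta_*:=\lim_{n\to0}\frac{\Delta e^{-d}}{n^2}=\frac{9s^{4/3}}{2^{14/3}}\big(1+\Boh(s^{-1/3})\big).
\end{equation}
\end{lemma}

\begin{proof}
Analyticity is in question only at $p_0$ and $p_c$. There $\kappa$ is analytic in the parameters, as one sees by evaluating $h-\phi$ on $\partial U$. The squared difference of the merging roots is $\nu$ times a nonvanishing analytic function. So $\Delta/\mu^2$ near $p_0$, and $\Delta/n$ near $p_c$, are analytic and nonzero. Now \eqref{kappaI}, \eqref{kappaII} and scaling give \eqref{ABform}. Together with \eqref{nome}, this gives \eqref{ABprime}. The bounds on $\tilde n'$ follow from
\[
2\pi^2\tilde n'=\ln(q/|\mu|)+\Re\frac{\Gamma'}\Gamma(\tfrac12+i\mu)+\Boh(N^{-2}).
\]
The right side is $-\ln N+\Boh(1)$ for bounded $\mu$, and it is $\ln q+\Boh(\mu^{-2})$ for large $|\mu|$.

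At $p_0$ we have $\theta'=(u+p)(u-a)(u-\bar a)/u^2$. Hence
\[
p|a|^2=s,\qquad|\theta''(a)|=\frac{|a+p||a-\bar a|}{|a|^2},\qquad T''(-p)=\frac{2|a+p|^4}{p^2}.
\]
As $v\to0$, the normal form gives $16|\mu|\sim|\theta''(a)||a-b|^2$. By \eqref{nome}, the first limit is therefore $p^6T''(-p)|a-\bar a|^4/(2s^4|\theta''(a)|^4)=1$.

By scaling and analyticity it suffices to compute the second limit in the reference case. As $m\to2$ we have $|a-\bar b|\to\sqrt3p$, and \eqref{ref}, \eqref{dp}, \eqref{nome} give
\[
n\sim\frac{p^2(2-m)}{\sqrt{12}},\qquad\Delta\sim\frac{81}2p^{20}(2-m),\qquad e^{-d}\sim\frac{2-m}{216}.
\]
Thus $\Delta_*=\frac94p_c^{16}=9\cdot2^{-14/3}$.
\end{proof}

When both $n$ and $v$ exceed $\delta N$, Stirling's formula gives
\[
\tilde n=n+\frac1{24}\frac{\mathrm d\ln\Delta}{\mathrm dv}+\Boh(N^{-3}),\qquad
\tilde v=v-\frac1{24}\frac{\mathrm d\ln\Delta}{\mathrm dn}+\Boh(N^{-3}).
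\]
Hence, in that range,
\begin{equation}\label{overlap}
\tilde n(\tilde v(n))=n+\Boh(N^{-3}).
\end{equation}
So the two rules defining $v_k$ are interchangeable there, and the choice of $v_c/2$ as the dividing point is immaterial. Consecutive $v_k$ differ by at least $c/\ln N$.

\subsection{Differential identities}

\begin{lemma}\label{lem:res}
If $R$ has simple roots, then
\begin{equation}\label{res}
\sum_{R(\xi)=0}\Res_{u=\xi}\frac{5\,\partial_py(u)}{36\int_\xi^uy}=\frac1{24}\partial_p\ln\Delta.
\end{equation}
\end{lemma}

\begin{proof}
Let $Q=y^2$. With $x=u-\xi$, write $Q=q_1x+q_2x^2+\cdots$ and $\partial_pQ=r_0+r_1x+\cdots$. Then
\[
2y\int_\xi^uy=\frac43q_1x^2\Big(1+\frac{4q_2}{5q_1}x+\cdots\Big),\qquad\frac{\mathrm d\xi}{\mathrm dp}=-\frac{r_0}{q_1}.
\]
The residue at $\xi$ is therefore
\[
\frac1{48}\Big(\frac{5r_1}{q_1}-\frac{4r_0q_2}{q_1^2}\Big)=\frac1{24}\frac{\mathrm d}{\mathrm dp}\ln Q'(\xi)+\frac1{16}\Res_{u=\xi}\frac{\partial_pQ'}Q.
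\]
We have $\partial_pQ=T''(-p)(u+p)/u^2$. The only other residue of $\partial_pQ'/Q$ is at $-p$, and it equals $\partial_p\ln(p^4T''(-p)^{2/3})$. Also $R(0)=s^2/p^2$ and $R(-p)=p^2T''(-p)/2$, so
\[
\prod_\xi Q'(\xi)=\frac{R(-p)^2\disc R}{R(0)^4}=\frac{p^{12}T''(-p)^2\disc R}{4s^8}.
\]
Summing over $\xi$ gives \eqref{res}.
\end{proof}

\begin{lemma}\label{lem:area}
Let $\FF=-\int_0^{v_c}n(v)\ud v$. Then
\[
\FF=-\frac{9s^{4/3}}{2^{14/3}}+\frac{\rho s}2+\frac{3\alpha-\rho^2}{2^{7/3}}s^{2/3}-\frac{\alpha\rho s^{1/3}}{2^{2/3}}+\frac{\rho^4}{108}+\frac{\alpha\rho^2}6-\frac{\alpha^2}2\ln2+\Boh(s^{-1/3}).
\]
\end{lemma}

\begin{proof}
Let $t$ be one of $s,\rho,\alpha$. Since $g$ is analytic outside $\LL$, we have $\oint_\LL\partial_tg\,\partial_py\ud u=0$. Collapsing the loop onto $\LL$ and using \eqref{hjump} gives the bilinear relation
\[
\oint_\LL\partial_t\theta\,\partial_py\ud u=\oint_\LL\partial_th\,\partial_py\ud u=4\pi i(\partial_tv\,\partial_pn-\partial_tn\,\partial_pv).
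\]
Because $n=0$ at $p_c$, and $v=0$ and $y=\theta'$ at $p_0$, it follows that
\[
\partial_t\FF=\int_{p_c}^{p_0}(\partial_tn\,\partial_pv-\partial_tv\,\partial_pn)\ud p=\frac1{4\pi i}\oint_\LL\partial_t\theta\,g'\ud u\Big|_{p=p_c}.
\]
From now on $p=p_c$. By residues,
\begin{equation}\label{dF}
\FF_s=\tfrac12g'(0),\qquad\FF_\rho=-\tfrac12\lim_{u\to\infty}u^2g'(u),\qquad\FF_\alpha=-\tfrac12g(0).
\end{equation}

Put $x=\Re b$, $r=|b|$ and $Y=\sqrt{u^2-2xu+r^2}\sim u$, cut along $\LL$, so that $Y(0)=-r$. Matching $y$ with $\theta'$ at $0$ and at $\infty$ gives
\[
y=\frac{u^2+(x-\rho)u-s/r}{u^2}\,Y,\qquad r^2-3x^2+2\rho x+2\alpha=\frac{2s}r,\qquad x\Big(r+\frac s{r^2}\Big)=\rho r+\alpha.
\]
With $r_0=(2s)^{1/3}$, we obtain
\[
r=r_0-\frac{2\alpha}{3r_0}+\Boh(s^{-2/3}),\qquad x=\frac{2\rho}3+\Boh(s^{-1/3}).
\]
Each total derivative of $y$ in a parameter is $1/Y$ times a rational function with poles only at $0$ and $\infty$. It is determined by its behaviour at those two points, and so
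\[
\frac{\mathrm dg}{\mathrm d\rho}=u-x-Y,\qquad\frac{\mathrm dg'}{\mathrm d\alpha}=\frac1u-\frac{u-r}{uY}.
\]
By \eqref{dF},
\[
\FF_{\rho\rho}=-\frac{r^2-x^2}4=-\frac{r_0^2}4+\frac\alpha3+\frac{\rho^2}9+\Boh(s^{-1/3}).
\]
At $\rho=\alpha=0$ we also get
\begin{gather*}
\FF_s=-\frac{3r_0}8,\qquad\FF_{s\rho}=\frac12,\qquad\FF_{s\alpha}=\frac1{2r_0},\qquad\FF_{\rho\alpha}=-\frac{r_0}2,\\
\FF_{\alpha\alpha}=-\frac12\int_0^\infty\Big(\frac{t+1}{\sqrt{t^2+1}}-1\Big)\frac{\ud t}t=-\ln2.
\end{gather*}
By scaling and \eqref{dF}, $s^{-4/3}\FF$ is an analytic function of $(\rho s^{-1/3},\alpha s^{-2/3})$ near the origin. The last two displays give all the Taylor coefficients that are needed.
\end{proof}

\section{Asymptotic analysis of the RH problem as $s\to+\infty$}\label{sec:asy}

In this section $u$, $p$, $R$ and $T$ are taken in the rescaled units of Section \ref{sec:curve}. The quantities $\theta,h,y\ud u,v,n,\nu$ keep their original size, so that $z$ is of order $\sqrt N$ on $\partial U$.

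We fix a reference value $m\in[1,2]$, together with its contours and neighbourhoods, and work with parameters close to it. By compactness, finitely many reference values suffice. We speak of \emph{Case I} if $m<2$ and of \emph{Case II} if $m=2$. In Case II we also use small discs $U_\pm$ around $b$ and $\bar b$. The number $\gamma>1$ is now a candidate for the reciprocal of an eigenvalue.

We shall build a piecewise analytic matrix $P$ with small jumps and with $P(\bar u)=\overline{P(u)}$. Its columns are denoted by $\psi_1,\psi_2$, and we always put
\begin{equation}\label{relations}
\psi_0=\psi_2-\psi_1,\qquad\psi_3=\psi_1-\gamma\psi_2.
\end{equation}
Any two of the four vectors determine $P$.

\subsection{Global parametrix}

Take $R^{1/4}\sim u$, cut along $\LL$, and set
\[
\ee_\pm=\begin{pmatrix}R^{-1/4}\\\pm R^{1/4}\end{pmatrix}e^{\pm h/2}.
\]
Superscripts $r$ and $l$ denote continuation from the right and from the left of $\LL$.

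In Case I the contour consists of $\Sigma_0,\dots,\Sigma_3$ and their mirror images. In Case II it consists of $\Sigma_1,\Sigma_2,\LL_+$ and their mirror images. It cuts the plane into a right region containing large positive $u$, a left region containing small positive $u$, and a middle region containing the negative axis. In Case I there is also a lens around $\LL_0$. Outside the neighbourhoods $U$, we define
\begin{equation}\label{global}
\begin{aligned}
(\psi_1,\psi_0)&=(\ee_+,\cc\,\ee_-)&&\text{on the right},&\quad(\psi_1,\psi_2)&=(\ee_+,\cc\,\ee_-)&&\text{in the middle},\\
(\psi_3,\psi_2)&=(\ee_+,\cc\,\ee_-)&&\text{on the left},&(\psi_3,\psi_0)&=(\ee_+^l,\cc\,\ee_-^r)&&\text{in the lens}.
\end{aligned}
\end{equation}
The real constant $\cc\neq0$ is chosen below. The discontinuity of $u^{\pm\alpha/2}$ on the negative axis is not counted as a jump, since it disappears when we return to $M$.

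\subsection{Local parametrices in Case I}

Let $-2\sqrt N\le v\le(1-\delta)v_c$, and suppose that $|\tilde n(v)-k-\frac12|\le1/N$ for an integer $k$. Put $\gamma=1+e^{-v}$. We use the functions $w_j$ and $\sigma$, the constant $\mathsf a$ and the notation $[w]$ of Appendix \ref{app:PC}. Define
\[
\cc=\frac{(-1)^{k+1}}{|\mathsf ae^{-\kappa}|},\qquad
2\varepsilon=-i\Big(\Im\kappa+\arg\Gamma(\tfrac12+i\mu)-\pi(k+\tfrac12)\Big).
\]
Then $e^{2\varepsilon}=\cc\,\mathsf ae^{-\kappa}$. By \eqref{kappaI} and Lemma \ref{lem:AB}, we have $\varepsilon=\Boh(1/N)$. In $U_+$ we set
\begin{equation}\label{local}
\psi_j=e^{\varepsilon+\kappa/2}[w_j]\quad(j=1,3),\qquad\psi_j=\cc\,e^{-\varepsilon-\kappa/2}[w_j]\quad(j=0,2).
\end{equation}
The connection formulas \eqref{connection} show that \eqref{relations} holds exactly. In $U_-$ we define $P$ by reflection, which replaces $\nu,\varepsilon$ by $-\nu,-\varepsilon$.

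On each of the four arcs of $\partial U_\pm$, the expansion \eqref{LG} applies to the two vectors prescribed in \eqref{global}. Hence
\begin{equation}\label{match}
P_{\rm in}P_{\rm out}^{-1}=\begin{pmatrix}1&(\sigma+\varepsilon)/\sqrt R\\\Boh(N^{-1})&1\end{pmatrix}+\Boh(N^{-2})\qquad\text{on }\partial U.
\end{equation}

We turn to the other jumps. The function $R^{1/4}$ changes sign across $\LL_0$, so \eqref{hjump} gives $\ee_\pm^l=(1-\gamma)^{\pm1}\ee_\pm^r$ in the lens. It follows from \eqref{relations} that across $\Sigma_j$ the vector $\psi_j$ is continuous, and its partner in \eqref{global} changes by a multiple of $\psi_j$. On $\Sigma_0,\dots,\Sigma_3$, the relative sizes of these changes are
\[
\gamma e^v|\cc e^{-h}|,\qquad|e^h/\cc|,\qquad\gamma|\cc e^{-h}|,\qquad e^v|e^h/\cc|.
\]
Now $\ln\gamma=\Boh(\sqrt N)$. Since $|\mathsf a|^2=2e^{2\pi\mu}\cosh\pi\mu$, we also have $\ln|\cc|=\Re\kappa-\frac34v+\Boh(\sqrt N)$. At the reference point, $\Re\kappa-\frac34v=\Re h(b)$, because $z(b)=2\sqrt\mu\,e^{3\pi i/4}$. Lemma \ref{lem:contours} and continuity in the parameters therefore give
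\begin{equation}\label{small}
P_-P_+^{-1}=I+\Boh\big(e^{-cN(|u|^2+1/|u|)}\big)
\end{equation}
on the contour outside the neighbourhoods.

\subsection{Local parametrices in Case II}

Let $k\ge0$ be an integer with $k/N$ small. Choose $p$ so that $n=k+\frac12$, and put
\[
\cc=ie^{h(b)}=(-1)^{k+1}e^{\Re h(b)}.
\]
In $U_0$ we have $\nu=-k-\frac12$, so $w_3=w_1$ and $\mathsf a=(-1)^{k+1}\sqrt{2\pi}/k!$. For real $\varepsilon$ with $|\varepsilon|\le C/N$, define $\gamma$ by
\begin{equation}\label{gammaII}
1-\frac1\gamma=\cc\,\mathsf ae^{-2\varepsilon-\kappa}=\frac{\sqrt{2\pi}}{k!}\,e^{-v+n\ln n-n-2\varepsilon}.
\end{equation}
The second equality is \eqref{kappaII}. In particular $\gamma-1\asymp e^{-v}$.

On $\LL_\pm$ we have $\ee_+^l=-\cc\,\ee_-^r$ and $\cc\,\ee_-^l=\ee_+^r$. The left and right boundary values of $(\psi_2,\psi_3)$ are thus
\begin{equation}\label{leftright}
(\ee_+^r,\,-\cc\,\ee_-^r)\qquad\text{and}\qquad\big(\ee_+^r+\cc\,\ee_-^r,\ (1-\gamma)\ee_+^r-\gamma\cc\,\ee_-^r\big).
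\end{equation}
Their relative difference is $\Boh(e^{-H_-}+e^{H_--v})$. The arcs $\Sigma_1,\Sigma_2$ are treated as before, so \eqref{small} holds by Lemma \ref{lem:contours}.

In $U_0$, define $\psi_0$ and $\psi_1$ by \eqref{local}. By \eqref{relations}, \eqref{gammaII} and \eqref{connection},
\[
\psi_3=-\gamma\cc\,e^{-\varepsilon-\kappa/2}[w_2],\qquad\psi_2=(\psi_1-\psi_3)/\gamma.
\]
On the right half of $\partial U_0$, apply \eqref{LG} to $w_0$ and $w_1$. On the left half, apply it to $w_2$ and $w_1$ and compare with the first pair in \eqref{leftright}. If $U_0$ is small, then $\psi_3$ is smaller than $\psi_1$ there by a factor $\Boh(e^{-v/2})$. We obtain \eqref{match} on all of $\partial U_0$, with $\sqrt R$ continued from the right.

In $U_+$ we use the usual Airy parametrix. Define $z$ by $h-h(b)=-\frac43z^{3/2}$, with $z>0$ on $\Sigma_1$ at the reference point, and let $S=-2\sqrt z$ and $\omega=e^{2\pi i/3}$. Set
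\[
\psi_1=\cc_1[\Ai(z)],\qquad\psi_2=-\cc_1[\omega^2\Ai(\omega^2z)],\qquad\psi_0=\cc_1[\omega\Ai(\omega z)],
\]
where $\cc_1$ is chosen so that $\psi_1\sim\ee_+$. The expansions of $\Ai$ and $\Ai'$ \cite[\S9.7]{DLMF} show that $\psi_0,\psi_2\sim ie^{h(b)}\ee_-$ in their respective sectors. On the left we use $\psi_3=-\psi_0+(1-\gamma)\psi_2$. This gives \eqref{match} on $\partial U_\pm$, with $\varepsilon$ replaced by $0$ and with $\sigma=5/(36\int_\xi^uy)$, where $\xi=b$ or $\bar b$.

\subsection{Final transformation and the small norm RH problem}

Orient each $\partial U$ clockwise. Let $X$ solve the RH problem $X_+=X_-P_-P_+^{-1}$ with $X(\infty)=I$. The contour is fixed, and the jumps are piecewise analytic and satisfy \eqref{match} and \eqref{small}. By the small norm theory \cite{Deift,DZ}, a unique solution exists for large $N$. It is bounded, it depends continuously on the data, and $X=I+X_1/u+\Boh(u^{-2})$ at infinity. The first term of the Neumann series gives
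\begin{equation}\label{chi}
\chi:=(X_1)_{12}=\frac1{2\pi i}\sum_U\oint_{\partial U}\frac{\sigma+\varepsilon}{\sqrt R}\ud u+\Boh(N^{-2}),
\end{equation}
with the loop integrals counterclockwise as always. By symmetry and uniqueness, $\chi$ is real.

\begin{lemma}\label{lem:chi}
If $\chi=0$, then $1/\gamma$ is an eigenvalue of $\K_s$.
\end{lemma}

\begin{proof}
The vectors $X\psi_j$ are analytic in $\C\setminus(-\infty,0]$. Choose $\Gamma_1$ to agree with $\Sigma_1\cup\overline{\Sigma_1}$ near infinity, and $\Gamma_2$ to agree with $\Sigma_2\cup\overline{\Sigma_2}$ near $0$. Let $M$ be the first row of $X\,(e^{-\theta/2}\psi_i,\,e^{\theta/2}\psi_j)$, where $(i,j)=(1,0)$ to the right of $\Gamma_1$, $(1,2)$ between the contours, and $(3,2)$ inside $\Gamma_2$.

By \eqref{relations}, $M$ has the jumps of RH problem \ref{rhp:M}. By \eqref{global}, it is analytic across the negative axis and bounded near $0$. At infinity its entries are constant multiples of
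\[
(X_{11}R^{-1/4}\pm X_{12}R^{1/4})e^{\pm g/2}=\pm\chi+\Boh(u^{-1}).
\]
Since $X_{11}\to1$, we have $M\ne0$. Proposition \ref{prop:eigen} now applies.
\end{proof}

\begin{proposition}\label{prop:exist}
For large $s$ there are distinct eigenvalues $\lambda_0>\dots>\lambda_{k_*}$ satisfying \eqref{quant}.
\end{proposition}

\begin{proof}
In the present units $\partial_py=NT''(-p)/(2\sqrt R)$. Around a neighbourhood containing two branch points we have $\frac1{2\pi i}\oint\partial_py\ud u=-2\partial_p\nu$. In such a neighbourhood, split off the constant $1/(48\nu)$ from $\sigma$. The rest of \eqref{chi} is a sum of residues, which is given by \eqref{sigmalocal} and Lemma \ref{lem:res}. We obtain
\begin{equation}\label{chi2}
\frac{NT''(-p)}2\,\chi=\frac1{24}\partial_p\ln\frac\Delta{\prod\nu}-2\sum\varepsilon\,\partial_p\nu+\Boh(N^{-1}).
\end{equation}
The sum and the product run over the neighbourhoods containing two branch points. The case $\nu=0$ follows by continuity.

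In Case I, by \eqref{kappaI}, the right side of \eqref{chi2} is
\[
\partial_pv\,\big(\tilde n(v)-k-\tfrac12\big)+\Boh(N^{-1}),\qquad\text{with }|\partial_pv|\asymp N.
\]
Thus $\chi$ changes sign as $v$ runs through the interval $|\tilde n(v)-k-\frac12|\le1/N$. At a zero we have $\tilde n(v)=k+\frac12+\Boh(N^{-2})$, and $\lambda=1/\gamma$ satisfies $\ln(\lambda/(1-\lambda))=v$. Recall that $\tilde n'\le-c$.

In Case II the right side is
\[
\partial_pn\,\Big(\frac1{24}\frac{\mathrm d}{\mathrm dn}\ln\frac\Delta n+2\varepsilon\Big)+\Boh(N^{-1}),\qquad\text{with }\partial_pn\asymp N.
\]
It changes sign on $|\varepsilon|\le C/N$ if $C$ is large. At a zero, \eqref{gammaII} gives $-\ln(1-\lambda)=\tilde v(k+\frac12)+\Boh(N^{-2})$, while $\ln\lambda$ is exponentially small.

Case II covers $k\le\delta_0N$ for some $\delta_0>0$. Case I, with $\delta$ small, covers the other $k\le k_*$. In view of \eqref{overlap}, this proves \eqref{quant}. The eigenvalues are distinct because the spacing of the $v_k$ is much larger than $N^{-2}$.
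\end{proof}

\section{Proofs of main results}\label{sec:proofs}

\subsection{The trace and a summation formula}

\begin{lemma}\label{lem:trace}
We have $\tr\K_s=n(0)+\Boh(N^{-1})$.
\end{lemma}

\begin{proof}
Integration by parts in \eqref{trace} replaces $(u-w)^{-2}$ by $\theta'(u)/(u-w)$. Take $p=p_0$, so that $h=\theta$ has saddle points at $a$ and $\bar a$. Use the arcs of Lemma \ref{lem:contours} for $m=1$, adjusted to be steepest paths near these saddle points. Move $\Gamma_2$ to $\Sigma_0\cup\Sigma_2$ and then $\Gamma_1$ to $\Sigma_3\cup\Sigma_1$, mirror images included. The pole at $u=w$ contributes
\[
\frac1{2\pi i}\int_{\bar a}^a\theta'(w)\ud w=n(0).
\]

Up to an exponentially small error, the remaining double integral comes from the four pairs of saddle points. Near a saddle point write $\theta=\text{const}+z^2/2$, and let $z,z'$ correspond to $u,w$. Then $\theta'(u)\ud u=z\ud z$, and
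\[
\frac{\ud w}{u-w}=\Big(\frac\iota{z-z'}+\text{const}+\Boh\Big(\frac{|z|+|z'|}N\Big)\Big)\ud z',
\]
where $\iota=1$ if the two saddle points coincide and $\iota=0$ otherwise. The constant contributes nothing because $ze^{z^2/2}$ is odd. The error term contributes $\Boh(N^{-1})$. At $(a,a)$, with $z=ix$ and $z'=-t$, the first term gives
\[
-\frac1{4\pi^2}\iint_{\R^2}\frac{x\,e^{-(x^2+t^2)/2}}{t+ix}\ud x\ud t=\frac i{4\pi}.
\]
This is cancelled by the conjugate contribution from $(\bar a,\bar a)$.
\end{proof}

Let $\ell(x)=1/(1+e^{-x})$, and let $\widehat F(v)$ be the sum in \eqref{uniform} for $\gamma=1-e^{-v}$.

\begin{lemma}\label{lem:sum}
We have $\sum_{k\le k_*}\ell(v_k)=n(0)+\Boh(N^{-1})$. Uniformly for $0\le v\le(1-\delta)v_c$,
\begin{align}
\widehat F(v)={}&2\ln|G(1+i\mu)|-\int_0^vA(x)\ud x-\frac{\pi^2}6\big(A'(v)-A'(0)\big)\notag\\
&+2\sum_{j\ge0}\ln\big|1+q^{2j+1}e^{2\pi in(v)}\big|+\Boh(N^{-1}).\label{sum}
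\end{align}
\end{lemma}

\begin{proof}
The two sums have the form $\sum_k\int_{-\infty}^{v_k}\Phi(x)\ud x$, with $\Phi=\ell'$ and with $\Phi(x)=\ell(x-v)-\ell(x)$. In the first case put $v=0$. By \eqref{overlap} and the exponential decay of $\Phi$, they are equal, up to $\Boh(N^{-2})$, to
\begin{equation}\label{floor}
\int_{-\sqrt N}^{v+\sqrt N}\Phi\,\big\lfloor\tilde n+\tfrac12\big\rfloor\ud x
=\int_{-\sqrt N}^{v+\sqrt N}\Phi\,\tilde n\ud x-\frac1\pi\Im\int_{-\sqrt N}^{v+\sqrt N}\Phi\ln(1+Z)\ud x,
\end{equation}
where
\[
Z(x)=e^{2\pi i\tilde n(x)}=\frac{\Gamma(\frac12+\frac{ix}{2\pi})}{\Gamma(\frac12-\frac{ix}{2\pi})}\,e^{2\pi iA(x)}.
\]

\emph{The first integral.} The function $\ell'(t)=1/(4\cosh^2(t/2))$ is an even probability density with variance $\pi^2/3$. By \eqref{ABform},
\[
\int_{-\sqrt N}^{\sqrt N}\ell'(t)A(x+t)\ud t=A(x)+\frac{\pi^2}6A''(x)+\Boh(N^{-3}).
\]
For $\Re z=0$, integrate $\pi^2\ln G(1+z+w)/\sin^2\pi w$ around the strip $|\Re w|\le\frac12$ and use $G(1+x)=\Gamma(x)G(x)$. This gives
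\[
\int_\R\ell'(t)\ln\Gamma\Big(\frac12+z+\frac{it}{2\pi}\Big)\ud t=\frac{G'}G(1+z).
\]
Since $\ell(x-v)-\ell(x)=-\int_0^v\ell'(x-x')\ud x'$, these two formulas give the first line of \eqref{sum}. For $\Phi=\ell'$ they give $A(0)+\Boh(N^{-1})=n(0)+\Boh(N^{-1})$.

\emph{The second integral.} For real $\mu$ and $t\ge0$,
\[
\left|\frac{\Gamma(\frac12+t+i\mu)}{\Gamma(\frac12-t-i\mu)}\right|\le(|\mu|+t+C)^{2t}.
\]
For $t\le1$ this follows from Stirling's formula when $|\mu|$ is large, and from smoothness and the value $1$ at $t=0$ when $\mu$ is bounded. The recurrence for $\Gamma$ extends it to all $t$.

Let $J=\lceil\ln^2N\rceil$. By Lemma \ref{lem:AB}, with $q$ and $\mu$ evaluated at $x$,
\begin{equation}\label{Zbound}
|Z(x-2\pi it)|\le\Big((1+o(1))\,\frac q{|\mu|}\,(|\mu|+t+C)\Big)^{2t}\le e^{-ct},\qquad0\le t\le J.
\end{equation}
We may therefore push the path down to $\Im x=-2\pi J$. The three new sides contribute less than any power of $N^{-1}$.

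The poles of $\ell$ that we cross are at $-(2j+1)\pi i$ and have residue $1$. At these points $Z=0$ and $|Z'|\le j!^2(C/N)^{2j+1}$. Thus the last term of \eqref{floor} is $\Boh(N^{-1})$ for $\Phi=\ell'$. For the other $\Phi$ it is, up to a negligible error,
\[
2\sum_{j<J}\ln|1+Z_j|,\qquad Z_j=Z(v-(2j+1)\pi i).
\]
If $\mu\ge C$ and $(j+1)^2\le\mu$, then Stirling's formula and $n''(v)=\Boh(1/\mu)$ give
\[
Z_j=q^{2j+1}e^{2\pi in(v)}\big(1+\Boh((j+1)^2/\mu)\big).
\]
These errors sum to $\Boh(q/\mu)=\Boh(N^{-1})$. For the other $j<J$, both $|Z_j|$ and $q^{2j+1}$ are at most $(C(j+1)^2/N)^{2j+1}$ by \eqref{Zbound}. These bounds also sum to $\Boh(N^{-1})$. The terms of \eqref{sum} with $j\ge J$ are negligible, and the lemma follows.
\end{proof}

\subsection{Proofs of Theorems \ref{thm:uniform} and \ref{thm:theta}}

Proposition \ref{prop:exist} gives \eqref{quant}. Since $k_*=\Boh(N)$, Lemmas \ref{lem:trace} and \ref{lem:sum} show that
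\[
\tr\K_s-\sum_{k\le k_*}\lambda_k=\Boh(N^{-1}).
\]
By Proposition \ref{prop:real}, the other eigenvalues are positive. They therefore contribute $\Boh(N^{-1})$ to $F=\sum\ln(1-\gamma\lambda)$, uniformly in $\gamma\in[0,1]$. The derivative of $\ln(1-\gamma\ell(x))$ is at most $1$ in modulus, so the errors in \eqref{quant} contribute another $\Boh(N^{-1})$. This proves Theorem \ref{thm:uniform}.

For Theorem \ref{thm:theta}, insert into \eqref{sum} the formulas
\begin{align*}
-\int_0^vA\ud x&=-\int_0^vn\ud x+\mu^2\ln\mu-\frac32\mu^2-\frac1{24}\Big[\ln\frac\Delta{\mu^2}\Big]_0^v,\\
-\frac{\pi^2}6\big(A'(v)-A'(0)\big)&=-\frac1{12}\Big[\ln\frac q\mu\Big]_0^v+\Boh(N^{-2}).
\end{align*}
The terms at $0$ cancel by the first limit in \eqref{limits}. The Jacobi triple product states that
\begin{equation}\label{triple}
\frac{\vartheta(x;\tau)}{\eta(\tau)}=q^{-1/12}\prod_{j\ge0}\big|1+q^{2j+1}e^{2\pi ix}\big|^2,\qquad x\in\R.
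\end{equation}
The terms left over are $2\ln|G(1+i\mu)|+(\mu^2+\frac16)\ln\mu-\frac32\mu^2=2\Re\GG(i\mu)$. This gives \eqref{thetaformula}. \qed

\medskip
To recover \eqref{DXZformula}, expand $A$ at $0$ in \eqref{sum}. Here $n(0)=\frac1\pi\Im\theta(a)$ with $a\sim e^{\pi i/3}s^{1/3}$, and $\mu/q$ tends to $|a-\bar a|^2|\theta''(a)|=9N(1+\Boh(s^{-1/3}))$ as $v\to0^+$.

\subsection{Proofs of Theorem \ref{thm:const} and Corollary \ref{cor:count}}

Let $1\le k\le(1-\delta)n(0)$, and evaluate $v,d,\tau,\Delta$ at $n=k$. By \eqref{vtilde}, \eqref{overlap}, \eqref{ABform} and the midpoint Euler--Maclaurin formula,
\[
\sum_{j<k}v_j=\ln G(1+k)-\frac k2\ln2\pi+\int_0^kB\ud n-\frac{B'(k)-B'(0)}{24}+\Boh(N^{-2}).
\]
Using \eqref{ABprime}, the definition of $\Delta_*$ and $\int_0^kv\ud n=kv+\int_v^{v_c}n(x)\ud x$, we rewrite this as
\begin{equation}\label{head}
\sum_{j<k}(v_j-v)=\int_v^{v_c}n(x)\ud x+\frac d{24}-\frac1{24}\ln\frac\Delta{\Delta_*}+\GG(k)+\Boh(N^{-2}).
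\end{equation}

Next we show that, uniformly for real $x$,
\begin{equation}\label{near}
\prod_{j<k}\big(1+e^{v-v_j-2\pi ix}\big)\prod_{k\le j\le k_*}\big(1+e^{v_j-v+2\pi ix}\big)
=e^{-d/24}\,\frac{\vartheta(x;-1/\tau)}{\eta(-1/\tau)}+\Boh(N^{-1/2}).
\end{equation}
The indices $j>(1-\delta/2)n(0)$ have an exponentially small total effect. For the others put $l=|j+\frac12-k|$. We have $v_j=v(j+\frac12)+\Boh(1/(j+1))$ and $v''(n)=\Boh(1/n)$. Hence $|v_j-v|=ld+\Boh(l^2/k)$ for $l\le k/2$. By \eqref{ABprime}, both $e^{-|v_j-v|}$ and $e^{-ld}$ are $\Boh(\sqrt{k/N}\,e^{-cl})$. It follows that
\[
\sum_j\big|e^{-|v_j-v|}-e^{-ld}\big|=\Boh\big((kN)^{-1/2}\big).
\]
The missing terms $e^{-ld}$ with $j<0$ obey the same bound. The nome of $-1/\tau$ is $e^{-d/2}$, so \eqref{triple} gives \eqref{near}.

Now take $k=\lfloor n(v_c/2)\rfloor$. By \eqref{uniform}, \eqref{head} and \eqref{near} with $x=0$,
\begin{align*}
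F(s;1-e^{-v},\rho)-F(s;1,\rho)&=\sum_{j\le k_*}\ln(1+e^{v_j-v})+\Boh(N^{-1})\\
&=\int_v^{v_c}n\ud x+\ln\frac{\vartheta(0;-1/\tau)}{\eta(-1/\tau)}-\frac1{24}\ln\frac\Delta{\Delta_*}+\zeta'(-1)+\Boh(N^{-1/2}).
\end{align*}
Since $n(v)$ is an integer and $v\asymp N$, Theorem \ref{thm:theta} gives
\[
F(s;1-e^{-v},\rho)=-\int_0^vn\ud x+\ln\frac{\vartheta(0;\tau)}{\eta(\tau)}-\frac1{24}\ln\Delta+2\zeta'(-1)+\Boh(N^{-1}).
\]
The quotient $\vartheta(0;\tau)/\eta(\tau)$ is invariant under $\tau\mapsto-1/\tau$. Subtracting, we obtain
\begin{equation}\label{final}
F(s;1,\rho)=\FF-\frac1{24}\ln\Delta_*+\zeta'(-1)+\Boh(s^{-1/3}).
\end{equation}
By \eqref{limits},
\[
-\frac1{24}\ln\Delta_*=-\frac1{18}\ln s+\frac7{36}\ln2-\frac1{12}\ln3+\Boh(s^{-1/3}).
\]
Together with Lemma \ref{lem:area}, this proves Theorem \ref{thm:const}.

For Corollary \ref{cor:count}, we use
\[
\mathbb E\,z^{\mathcal N(s)}=\det(I-(1-z)\K_s)=e^{F(s;1,\rho)}\prod\Big(1+\frac{z\lambda}{1-\lambda}\Big).
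\]
Extract the coefficient of $z^k$ on the circle $|z|=e^{-v}$, where $v=v(k)$. The mean of $\vartheta$ over a period is $1$. Theorem \ref{thm:uniform} and \eqref{near} therefore give
\[
\ln\mathbb P(\mathcal N(s)=k)=F(s;1,\rho)+\sum_{j<k}v_j-\frac d{24}-\ln\eta(-1/\tau)+\Boh(N^{-1/2}).
\]
It remains to insert \eqref{head} and \eqref{final}. \qed

\appendix

\section{Parabolic cylinder parametrix}\label{app:PC}

Let $S$ and $\phi$ be as in \eqref{phi}. The equation $w''=\frac14S^2w$ has the solutions
\begin{align*}
w_0&=D_{\nu-1/2}(z),&w_1&=e^{-\pi i(\nu+1/2)/2}D_{-\nu-1/2}(-iz),\\
w_2&=e^{\pi i(\nu-1/2)}D_{\nu-1/2}(-z),&w_3&=e^{-3\pi i(\nu+1/2)/2}D_{-\nu-1/2}(iz).
\end{align*}
Along $\arg z=j\pi/2$, the solution $w_j$ is recessive and $w_j\sim S^{-1/2}e^{\pm\phi/2}$. Here and below the upper sign is for odd $j$. The connection formulas \cite[\S12.2]{DLMF} read
\begin{equation}\label{connection}
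w_2-w_0=\mathsf aw_1,\qquad\mathsf a(w_1-w_3)=(1+e^{-2\pi i\nu})w_2,\qquad\mathsf a=-\frac{i\sqrt{2\pi}\,e^{\pi i\nu}}{\Gamma(\frac12-\nu)}.
\end{equation}

Suppose that $\nu/N$ is close to a fixed point of $-i[0,\infty)$. At that point, the level curves of $\Im\phi$ through the turning points divide the plane into four domains, and $\phi$ maps each of them onto a half-plane. Let $z/\sqrt N$ lie near a compact subset of the closure of the two domains adjacent to $i^j\infty$, away from the segment joining the turning points. Then $z$ can be joined to $i^j\infty$ by a path which avoids the turning points and along which $\Re\phi$ is strictly monotone. This property is stable under small changes of $\nu/N$. The Liouville--Green theorem \cite[Chapter 10, Theorem 3.1]{Olver} gives, uniformly,
\begin{equation}\label{LG0}
\begin{aligned}
w_j&=S^{-1/2}e^{\pm\phi/2}\big(1\pm\sigma+\Boh(N^{-2})\big),\\
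2w_j'&=\pm S^{1/2}e^{\pm\phi/2}\big(1\pm\tilde\sigma+\Boh(N^{-2})\big).
\end{aligned}
\end{equation}
Here $\tilde\sigma=\sigma-z/S^3$ and
\[
\sigma=\int_z^\infty\frac{3t^2+8\nu}{4S(t)^5}\ud t=\frac1{48\nu}-\frac{z(z^2-24\nu)}{48\nu S^3}.
\]
The integral shows that $\sigma$ and $\tilde\sigma$ are $\Boh(N^{-1})$, also as $\nu\to0$. At a turning point $z_0=\pm2\sqrt\nu\ne0$, Taylor expansion gives
\begin{equation}\label{sigmalocal}
\sigma-\frac1{48\nu}=\frac5{36(\phi-\phi(z_0))}+\Boh\big((z-z_0)^{1/2}\big).
\end{equation}

In each neighbourhood $U$ of Section \ref{sec:asy}, the function $S/\sqrt R$ is analytic and has no zeros. Let $E=S^{1/2}R^{-1/4}$ be its square root, and put
\[
[w]=\begin{pmatrix}Ew\\2E^{-1}\,\mathrm dw/\mathrm dz\end{pmatrix}.
\]
We use the same notation in the Airy case. Then \eqref{LG0} becomes
\begin{equation}\label{LG}
[w_j]=\left(\begin{pmatrix}1&\sigma/\sqrt R\\\tilde\sigma\sqrt R&1\end{pmatrix}+\Boh(N^{-2})\right)\begin{pmatrix}R^{-1/4}\\\pm R^{1/4}\end{pmatrix}e^{\pm\phi/2}.
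\end{equation}
Multiplying by $e^{\pm\varepsilon}$ with $\varepsilon=\Boh(N^{-1})$ adds $\varepsilon$ to both $\sigma$ and $\tilde\sigma$.

\section{Proof of Proposition \ref{prop:real}}\label{app:real}

We approximate the kernel by biorthogonal projections and count sign changes. Let $L$ be a large integer, and put $r=\sqrt L$ and $\beta=r+\rho>0$. In the $u$- and $w$-factors of \eqref{kernel2}, replace the function $e^{u^2/2-\rho u}$ by
\[
E_L(u)=e^{-\beta u}(1-u/r)^{-L}.
\]
Call the resulting kernel $K^{(L)}$. We have $E_L(u)\to e^{u^2/2-\rho u}$ locally uniformly. On a vertical line, $E_L=\Boh(|u|^{-j})$ for each fixed $j$, uniformly in large $L$. Proposition \ref{prop:contour} applies to $K^{(L)}$ as well, and the operators $\mathcal C$ converge in Hilbert--Schmidt norm. So the determinants converge locally uniformly in $\gamma$. By Hurwitz's theorem, it suffices to prove that $\det(I-\gamma K^{(L)})\ne0$ for $\gamma\notin[1,\infty)$.

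Summing a geometric series gives $K^{(L)}(x,y)=\sum_{j<L}f_j(x)g_j(y)$, where
\[
f_j(x)=\frac1{2\pi i}\int_{\Gamma_1}\frac{e^{-\beta u-x/u}\ud u}{u^{\alpha+1}(r-u)^{j+1}},\qquad
g_j(y)=\frac1{2\pi i}\int_{\Gamma_2}(r-w)^jw^{\alpha-1}e^{\beta w+y/w}\ud w.
\]
Here $\Gamma_1$ may be closed to a small clockwise circle around $r$. Hence $f_j$ is $e^{-x/r}$ times a polynomial of degree $j$. Take $\Gamma_2$ so large that it encloses this circle and $\Re(1/w)<\Re(1/u)$. Integrating first in $x$ and then in $w$ gives $\int_0^\infty f_ig_j\ud x=\delta_{ij}$. Therefore
\[
\det(I-\gamma K^{(L)})=\det\Big(\int_0^\infty f_ig_j\,\varpi\ud x\Big)_{i,j<L},
\]
where $\varpi=1-\gamma$ on $(0,s)$ and $\varpi=1$ on $(s,\infty)$.

By Hankel's integral, a nonzero real combination of $g_0,\dots,g_j$ has the form
\[
y^\alpha\sum_{l\ge0}\frac{\pi_j(l)\,(\beta y)^l}{l!\,\Gamma(\alpha+l+1)},
\]
where $\pi_j$ is a nonzero polynomial of degree at most $j$. By Descartes' rule it has at most $j$ positive zeros, counted with multiplicity. So for any $j<L$ positive points, some combination changes sign exactly at those points. A nonzero real function orthogonal to $g_0,\dots,g_{L-1}$ must therefore change sign at least $L$ times.

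Suppose that the determinant vanishes for some $\gamma\notin[1,\infty)$. Then there is a nonzero complex polynomial $f$ of degree less than $L$ such that $\varpi fe^{-x/r}$ is orthogonal to every $g_j$. The $g_j$ are real. Hence, for almost every $t\in[0,2\pi]$, the function $\Re(e^{it}\varpi f)$ changes sign at least $L$ times on $(0,\infty)$.

Now average over $t$. The constant factor $1-\gamma$ does not affect the mean number of zeros in $(0,s)$. So the mean number of sign changes away from $s$ is at most the mean number of zeros of the polynomial $\Re(e^{it}f)$ away from $s$.

If $f(s)=0$, this is at most $L-2$, and the point $s$ adds at most $1$. If $f(s)\ne0$, it is at most $L-1$, and a sign change at $s$ occurs for a fraction $|\arg(1-\gamma)|/\pi<1$ of the values of $t$. In both cases the mean is less than $L$, which is a contradiction. \qed

\end{document}
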